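\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\SelectTips{cm}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\I}{\mathcal I}
\newcommand{\us}{\underline s}
\newcommand{\ur}{\underline r}

\begin{document}
\title[Multiple disjunction by lifting cells]
{Multiple disjunction for Poincar\'e embeddings \\ by lifting cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Goodwillie--Klein multiple disjunction
theorem for spaces of Poincar\'e embeddings, with the original
hypotheses and the original estimate. Homology truncation is replaced
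by a cell-by-cell construction of the complement, which uses only the
Blakers--Massey theorem for pushout cubes.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove a theorem of Goodwillie and Klein
\cite{GK1} more simply. Here, in rough terms, is the question that the
theorem answers.

Let $Q_1,\dots,Q_r$ be disjointly embedded in $N$, and write $Q_S$ for
the union of the $Q_i$ with $i\in S\subset\ur=\{1,\dots,r\}$. An
embedding of $P$ in $N-Q_{\ur}$ determines a coherent family of
embeddings in the $N-Q_S$, one for each proper subset $S$. How much is
lost in passing to this family? The answer takes the form of a
connectivity for the map from the initial vertex of a cubical diagram
to the homotopy limit of the remaining vertices. When that map is
$k$-connected the cube is said to be \emph{$k$-cartesian}.

For us the objects are $n$-dimensional Poincar\'e triads
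$(P;\partial_0P,\partial_1P)$, with $\partial_0P$ held fixed in
$\partial N$. Following \cite{GK1}, such a triad has \emph{homotopy
spine dimension} $\leq p$ if
\begin{enumerate}
\item $\partial_0P\to P$ is homotopically $p$-dimensional, that is, a
retract up to homotopy under $\partial_0P$ of a relative CW complex of
dimension $\leq p$; and
\item $\partial_1P\to P$ is $(n-p-1)$-connected.
\end{enumerate}
The space $E^h(P,N)$ of Poincar\'e embeddings is defined in section
\ref{interiors}.

\begin{bigthm}[Goodwillie--Klein]\label{main}
Suppose that $P,Q_1,\dots,Q_r$, with $r\geq1$, are $n$-dimensional
Poincar\'e triads of homotopy spine dimensions
$p,q_1,\dots,q_r\leq n-3$. Fix disjoint Poincar\'e embeddings of the
$Q_i$ in an $n$-dimensional Poincar\'e pair $(N,\partial N)$, with
$Q_i\cap\partial N=\partial_0Q_i$, and an embedding of $\partial_0P$ in
$\partial N$ away from the $\partial_0Q_i$. Then the cube
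$S\mapsto E^h(P,N-Q_S)$ is
$$
\bigl(-p+\textstyle\sum_i(n-q_i-2)\bigr)\text{-cartesian.}
$$
\end{bigthm}

As in \cite{GK1}, this is deduced from a precise statement in which $P$
is just one more of the $Q_i$. That is Theorem \ref{symmetric} below,
which is \cite[Theorem 7.1]{GK1}. It is the homotopy-theoretic input to
the disjunction theorem for smooth embeddings \cite{GK2}, and hence to
the convergence of embedding calculus \cite{GW}.

The heart of the matter is an existence problem: given compatible
complements for all proper subfamilies of the $Q_i$, find a complement
for the whole family. The proof in \cite{GK1}, the only earlier one
known to us, forms the homotopy limit of the given complements and cuts
it down to size by \emph{homology truncation}, a method due to Klein
\cite{K}. To do this it compares the chains on a homotopy limit with a
homotopy limit of chain complexes, using both the higher
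Blakers--Massey theorem and its dual. (See the introduction to
\cite{GK2} for the history of this step.)

Our observation is that the cells of the missing complement are
available from the start. They are the cells of $N$ relative to
$\partial N$ and the $Q_i$. Each one can be lifted from $N$ to the
other vertices of the cube, one vertex at a time. The plan is as
follows.
\begin{itemize}
\item {\bf Step One \rm (restriction).} Separate the problem of finding
the complement from the problem of mapping each $Q_i$ into the
complement of the others. The second is an ordinary lifting problem.
\item {\bf Step Two \rm (cells).} Build the complement by lifting cells,
and use the resulting cell structure to compare it with any other
solution.
\item {\bf Step Three \rm (duality).} Check that every solution
satisfies Poincar\'e duality.
\end{itemize}

Some remarks on what is new and what is not.

First, the new ingredients are the cell-lifting argument for Theorem
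\ref{filling} and the description of two homotopy limits in Lemma
\ref{limits}. The former replaces sections 3 and 6 of \cite{GK1}. It
involves no homology and no dual Blakers--Massey theorem. The latter
replaces a subdivision into $2^{r+1}$ cubes by one factorization of a
map. We also work with homotopy coherent diagrams throughout, which
removes the need for quasifibrations and for Quillen's Theorem B.

Second, we owe to \cite{GK1} the definitions, the idea of treating
gluing as a pushout followed by a restriction, the use of obstruction
theory for uniqueness, and the argument for Step Three. We also use two
classical facts due to Wall: the sum theorem for Poincar\'e pairs
\cite{W2}, and the existence of an $n$-dimensional cell structure in
cohomological dimension $n\geq3$ \cite{W1}. The proof of the second is
the algebraic germ of the truncation method, but here it is applied
only to one given pair. We include proofs of both facts, and no result
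of \cite{GK1} is assumed. Theorem \ref{filling} may be regarded as an
analogue for spaces of Milnor's patching of projective modules
\cite[\S2]{M}.

Third, it is expected in \cite{GK1} that the estimate can be improved
by one. We do not prove that.

\medskip
A word about language. We work in the $\infty$-category of spaces
\cite{L}. Diagrams, limits, pushouts, fibers and lifts are meant in the
homotopy coherent sense. The ``space of'' objects of some kind is the
$\infty$-groupoid of those objects and their equivalences, formed in a
larger universe when necessary. A map is $k$-connected if all of its
fibers are $(k-1)$-connected; a space is $(-1)$-connected if it is
nonempty, and every space is $(-2)$-connected.

Section \ref{interiors} defines the cube and states the symmetric form
of the theorem. Section \ref{cells} lifts cells. Section \ref{proof}
completes the proof. Standard facts about connectivity and cubes are
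collected in Appendix A, and those about duality in Appendix B.

\section{Spaces of Interiors}\label{interiors}

For an $(n-1)$-dimensional Poincar\'e complex $Y$, let $\I(Y)$ be the
space of maps $Y\to X$ that satisfy $n$-dimensional relative
Poincar\'e duality. No finiteness condition is imposed. If
$\partial N=D\cup\partial_0P$, then attaching $P$ along $\partial_1P$
defines a map
$$
\I(D\cup\partial_1P)\to\I(D\cup\partial_0P),
$$
by Lemma \ref{sum}(a). Its fiber over $N$ is, by definition,
$E^h(P,N)$.

Now let $(Q_i;\partial_0Q_i,\partial_1Q_i)$, $i\in\us$, be
$n$-dimensional Poincar\'e triads, and let $(D,\partial D)$ be an
$(n-1)$-dimensional Poincar\'e pair with
$\partial D=\coprod_i(\partial_0Q_i\cap\partial_1Q_i)$. For
$R\subset U\subset\us$ consider the subcomplex
$$
A_R^U=D\ \cup\ \bigcup_{i\in R}\partial_0Q_i\ \cup\
\bigcup_{i\in U-R}Q_i\ \cup\ \bigcup_{i\notin U}\partial_1Q_i
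$$
of $D\cup_{\partial D}\coprod_iQ_i$. It grows with $U$ and shrinks with
$R$. The complex $A_U^U$ is Poincar\'e; it is the boundary that remains
when the $Q_i$ with $i\notin U$ have been removed from an ambient
space. We abbreviate $A_\emptyset^U$ to $A^U$.

\begin{defn}\label{cube}
For $R\subset S\subset\us$, let $\I_R^S$ be the space of diagrams
$X^\bullet$, indexed by the sets $U$ with $S\subset U\subset\us$ and
equipped with a map $A_R^\bullet\to X^\bullet$, such that
\begin{enumerate}
\item[(i)] for $S\subset U\subset V$ the square
$$
\xymatrix{A_U^U\ar[r]\ar[d]&X^U\ar[d]\\ A_U^V\ar[r]&X^V}
$$
is a pushout, and
\item[(ii)] each $A_U^U\to X^U$ satisfies $n$-dimensional duality.
\end{enumerate}
\end{defn}

Condition (i) says that $X^V$ is the result of attaching the $Q_i$,
$i\in V-U$, to $X^U$ along the $\partial_1Q_i$. It is equivalent to the
same condition with $A_R^U\to A_R^V$ as the left side of the square.
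Restriction of diagrams makes $\I_R^S$ a covariant functor of $R$ and
$S$.

By (i) and Lemma \ref{sum}(a), evaluation at $S$ is an equivalence
$\I_S^S\simeq\I(A_S^S)$. Thus $S\mapsto\I_S^S$ is a cube of spaces of
interiors whose edges are the maps that attach the $Q_i$.

\begin{rem}
In \cite[\S7]{GK1}, $\I_R^S$ is the nerve of the category of strict
diagrams of this kind and their weak equivalences. That nerve maps to
our space, compatibly with restriction, and the map is an equivalence.
Indeed, evaluation at $S$ reduces the assertion to the standard fact
that, for a CW complex $A$, the nerve of the category of topological
spaces under $A$ and weak equivalences is a model for the
$\infty$-groupoid of spaces under $A$; see \cite{DK} and
\cite[\S7.6]{C}. So the cube below is the one in \cite{GK1}.
\end{rem}

\begin{thm}\label{symmetric}
Let $s\geq2$, and suppose that $Q_i$ has homotopy spine dimension
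$\leq q_i$, where $q_i\leq n-3$. Then the cube $S\mapsto\I_S^S$ is
$\bigl(2-n+\sum_i(n-q_i-2)\bigr)$-cartesian.
\end{thm}

To deduce Theorem \ref{main}, take $s=r+1$, $Q_s=P$ and
$\partial N=A_{\us}^{\us}$. View the cube as a map of $r$-cubes
$$
\I_S^S\to\I_{S\cup\{s\}}^{S\cup\{s\}},\qquad S\subset\ur.
$$
The complement $N-Q_{\ur}$ is a point of $\I_{\{s\}}^{\{s\}}$, and the
fibers over its images form the cube $E^h(P,N-Q_{\ur-S})$. Since fibers
commute with limits, this $r$-cube is $k$-cartesian if the $s$-cube is.
Finally, $2-n+(n-p-2)=-p$.

\section{Lifting Cells}\label{cells}

This section makes no use of duality. Let $A^\bullet$ be any strongly
cocartesian cube indexed by the subsets of $\us$ (see Appendix A), and
put $A=A^\emptyset$. Assume that $A\to A^{\{i\}}$ is
$(c_i+1)$-connected with $c_i\geq1$, and put $c=\sum_ic_i$. For a space
$X$ under $A$ we have the strongly cocartesian cube
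$$
X^U=X\cup_AA^U.
$$
Its edges in direction $i$ are again $(c_i+1)$-connected, so all of its
maps are $2$-connected. For any diagram $Z^\bullet$ we write
$$
M^UZ=\lim_{V\supsetneq U}Z^V.
$$

\begin{defn}
A \emph{patching problem} is a diagram $B^\bullet$, indexed by the
nonempty subsets of $\us$, together with a map $A^\bullet\to B^\bullet$
such that $B^U\cup_{A^U}A^V\to B^V$ is an equivalence whenever
$\emptyset\neq U\subset V$. A \emph{solution} is a factorization
$$
A\to X\to M^\emptyset B
$$
of the canonical map such that the induced maps $X^U\to B^U$ are
equivalences for all nonempty $U$.
\end{defn}

\begin{thm}\label{filling}
Suppose that $B^{\us}$ is equivalent, under $A^{\us}$, to a relative CW
complex of dimension $\leq d$. Then the space of solutions is
$(c+1-d)$-connected.
\end{thm}

We need to know that a pushout along a $2$-connected map cannot raise
connectivity.

\begin{lem}\label{reflect}
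In a pushout square
$$
\xymatrix{X\ar[r]^f\ar[d]_g&Y\ar[d]\\ X'\ar[r]^{f'}&Y'}
$$
let $g$ be $2$-connected. If $f'$ is $j$-connected then so is $f$. In
particular, if $f'$ is an equivalence then so is $f$.
\end{lem}

\begin{proof}
We may assume $j\geq0$. Both vertical maps are bijective on $\pi_0$, so
$f$ is $0$-connected. Suppose that $f$ is $m$-connected with
$0\leq m<j$, and factor it as
$$
X\to Y\times_{Y'}X'\to Y.
$$
The first map is $(m+1)$-connected by Theorem \ref{BM}, and the second
is $j$-connected. Hence $f$ is $(m+1)$-connected.
\end{proof}

\begin{proof}[Proof of \ref{filling}]
There is nothing to prove unless $d\leq c+2$, so assume this.

\medskip
\emph{Existence.} Let
$A^{\us}=K_{-1}\subset K_0\subset\dots\subset K_d=B^{\us}$ be the
relative skeleta. We construct factorizations
$A\to X_j\to M^\emptyset B$ such that $X_j$ is a relative CW complex of
dimension $\leq j$ on $A$, and such that $X_j^{\us}$ is equivalent to
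$K_j$ under $A^{\us}$ and over $B^{\us}$. Start with $X_{-1}=A$.

Suppose that $X=X_j$ has been constructed, with $j<d$. For
$\emptyset\neq U\subset V$ the square
\begin{equation}\label{square}
\vcenter{\xymatrix{X^U\ar[r]\ar[d]&B^U\ar[d]\\ X^V\ar[r]&B^V}}
\end{equation}
is a pushout, because both of its columns are pushouts of
$A^U\to A^V$. The map $X^{\us}\to B^{\us}$ is the inclusion of the
$j$-skeleton, so it is $j$-connected. By Lemma \ref{reflect}, every
$X^U\to B^U$ is $j$-connected.

For $\emptyset\neq U\neq\us$, restrict $X^\bullet$ and $B^\bullet$ to
the sets containing $U$. This gives two strongly cocartesian cubes, and
by \eqref{square} the map between them is a strongly cocartesian cube
of one dimension more. Theorem \ref{BM} now shows that
\begin{enumerate}
\item[(a)] $B^U\to M^UB$ is $0$-connected, and
\item[(b)] $X^U\to B^U\times_{M^UB}M^UX$ is $j$-connected.
\end{enumerate}
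(Statement (b) is vacuous if $j=-1$.) The same theorem, applied to the
whole cube $X^\bullet$, shows that $X\to M^\emptyset X$ is
$(c+1)$-connected. Since $j\leq d-1\leq c+1$,
\begin{enumerate}
\item[(c)] $X\to M^\emptyset X$ is $j$-connected.
\end{enumerate}

Take a $(j+1)$-cell of $K_{j+1}$. Its characteristic map is a map of
arrows
$$
(S^j\to D^{j+1})\longrightarrow(X^{\us}\to B^{\us}).
$$
We extend it to a coherent family of maps into the arrows $X^U\to B^U$,
$U\neq\emptyset$, treating larger sets first. When we come to $U$, the
earlier choices amount to a map into $M^UX\to M^UB$, and we must lift
this to $X^U\to B^U$. The disk lifts to $B^U$ by (a), since it is
contractible. The sphere then maps to $B^U\times_{M^UB}M^UX$, and it
lifts to $X^U$ by (b).

When all nonempty sets have been treated we have a map into
$M^\emptyset X\to M^\emptyset B$, and by (c) the sphere lifts to $X$.
The result is a square
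$$
\xymatrix{S^j\ar[r]\ar[d]&X\ar[d]\\ D^{j+1}\ar[r]&M^\emptyset B}
$$
whose image in $X^{\us}\to B^{\us}$ is the given characteristic map.
Choose such a square for each $(j+1)$-cell, and use the squares to
attach cells to $X$ over $M^\emptyset B$. This defines $X_{j+1}$, and
$X_{j+1}^{\us}\simeq K_{j+1}$ because pushouts commute with pushouts.

At the last stage $X_d^{\us}\to B^{\us}$ is an equivalence. By
\eqref{square} and Lemma \ref{reflect}, so is every $X_d^U\to B^U$.
Thus $X_d$ is a solution.

\medskip
\emph{Connectivity.} Let $Y$ be any solution. Then
$Y\to M^\emptyset B\simeq M^\emptyset Y$ is $(c+1)$-connected, by
Theorem \ref{BM}. By Lemma \ref{lifts} the space of lifts in
$$
\xymatrix{A\ar[r]\ar[d]&Y\ar[d]\\
X_d\ar[r]\ar@{-->}[ur]&M^\emptyset B}
$$
is $(c-d)$-connected. Any lift induces an equivalence
$X_d^{\us}\to Y^{\us}$, since both sides map to $B^{\us}$ by
equivalences. It is therefore itself an equivalence, by Lemma
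\ref{reflect}. So the space of lifts is the space of paths from $X_d$
to $Y$ in the space of solutions. As this is $(c-d)$-connected for
every $Y$, the space of solutions is $(c+1-d)$-connected.
\end{proof}

\section{The Main Proof}\label{proof}

We return to the notation of section \ref{interiors} and prove Theorem
\ref{symmetric}. Put
$$
c_i=n-q_i-2\geq1,\qquad c=\textstyle\sum_ic_i.
$$
The cube $A^\bullet$ is strongly cocartesian, and its edges in
direction $i$ are pushouts of the $(c_i+1)$-connected map
$\partial_1Q_i\to Q_i$. So section \ref{cells} applies to it.

We may assume $n\geq3$. Otherwise $q_1<0$, so that
$\partial_0Q_1\to Q_1$ is an equivalence. Then $\partial_1Q_1\to Q_1$
is also an equivalence, being $2$-connected and, by duality, a homology
isomorphism for all local coefficients. In that case all edges in
direction $1$ are equivalences and the cube is cartesian.

We must show that the composition
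$$
\I_\emptyset^\emptyset\xrightarrow{\ \alpha\ }
\lim_{S\neq\emptyset}\I_\emptyset^S\xrightarrow{\ \beta\ }
\lim_{S\neq\emptyset}\I_S^S
$$
is $(c+2-n)$-connected. To describe the two limits, define a subdiagram
$\bar A^\bullet\subset A^\bullet$ on the nonempty subsets of $\us$ by
$$
\bar A^{\{i\}}=A_{\{i\}}^{\{i\}},\qquad
\bar A^U=A^U\quad\text{if }|U|\geq2.
$$
The two diagrams differ only at the singletons, where
$A^{\{i\}}=\bar A^{\{i\}}\cup_{\partial_0Q_i}Q_i$.

\begin{lem}\label{limits}
The source of $\beta$ is the space of diagrams $B^\bullet$, indexed by
the nonempty subsets of $\us$ and equipped with a map
$A^\bullet\to B^\bullet$, that satisfy {\rm(i)} and {\rm(ii)} of
\ref{cube} for all nonempty $U$. The target has the same description
with $\bar A^\bullet$ in place of $A^\bullet$, and $\beta$ is given by
restriction.
\end{lem}

\begin{proof}
Conditions (i) and (ii) only select path components, so we may ignore
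them. The nerve of the poset of nonempty subsets is the union of the
nerves of the posets $\{U\mid i\in U\}$, and the intersection of these
for $i\in S$ is the nerve of $\{U\mid S\subset U\}$. A coherent family
of diagrams on the latter posets is thus the same as one diagram
$B^\bullet$ on all nonempty subsets.

Fix $B^\bullet$. Extend $A_S^\bullet$ to all nonempty subsets by
setting $A_S^U=\emptyset$ when $U$ does not contain $S$; this does not
change its space of maps to $B^\bullet$. A coherent family of maps
$A_S^\bullet\to B^\bullet$ is then a map out of the colimit, over
nonempty $S$, of the $A_S^\bullet$. Since
$A_S^U=\bigcap_{i\in S}A_{\{i\}}^U$ as subcomplexes of $A^U$, the value
of that colimit at $U$ is
$$
\bigcup_{i\in U}A_{\{i\}}^U=\bar A^U.
$$
This identifies the target of $\beta$. For the source, replace
$A_S^\bullet$ by the diagram equal to $A^U$ when $S\subset U$ and empty
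otherwise. The union is then $A^U$.
\end{proof}

\begin{proof}[Proof of \ref{symmetric}]
\emph{Step One: $\beta$ is $(c+3-n)$-connected.} Fix a point
$\bar A^\bullet\to B^\bullet$ of the target. Conditions (i) and (ii)
involve only $\bar A^\bullet$, so the fiber is the space of all
extensions of this map to $A^\bullet$. The singletons are minimal in
the indexing poset. The fiber is therefore the product, over $i$, of
the spaces of lifts in the squares
$$
\xymatrix{\partial_0Q_i\ar[r]\ar[d]&B^{\{i\}}\ar[d]\\
Q_i\ar[r]\ar@{-->}[ur]&M^{\{i\}}B.}
$$
By (i), the $B^U$ with $i\in U$ form a strongly cocartesian
$(s-1)$-cube whose edges in direction $j$ are $(c_j+1)$-connected. By
Theorem \ref{BM} the right-hand map is $(1+c-c_i)$-connected. The
left-hand map is homotopically $q_i$-dimensional. By Lemma \ref{lifts}
the space of lifts has connectivity at least
$$
c-c_i-q_i=c+2-n,
$$
and hence so does the product.

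\medskip
\emph{Step Two: solutions.} Fix a point $A^\bullet\to B^\bullet$ in the
target of $\alpha$. By (i) it is a patching problem. Consider the maps
$$
A_{\us}^{\us}\subset A^{\us}\to B^{\us}.
$$
With any local coefficients on $B^{\us}$, the cohomology of $B^{\us}$
relative to $A_{\us}^{\us}$ vanishes above degree $n$, by (ii). That of
$(A^{\us},A_{\us}^{\us})$ is the sum of the
$H^*(Q_i,\partial_0Q_i)$, which vanishes above degree $n-3$. By the
exact sequence of the triple, $H^m(B^{\us},A^{\us})=0$ for $m>n$. Lemma
\ref{Wall} now shows that Theorem \ref{filling} applies with $d=n$. So
the space of solutions is $(c+1-n)$-connected.

\medskip
\emph{Step Three: $\alpha$ is $(c+2-n)$-connected.} A point of the
fiber of $\alpha$ extends $A^\bullet\to B^\bullet$ to the vertex
$\emptyset$. It is thus a factorization
$A^\emptyset\to X\to M^\emptyset B$ subject to (i) and (ii). Condition
(i) says that $X$ is a solution. Condition (ii) says that
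$A^\emptyset\to X$ satisfies duality. This holds for every solution by
Corollary \ref{descent}, since $X^{\{1\}}\simeq B^{\{1\}}$ and
$X^{\{2\}}\simeq B^{\{2\}}$ satisfy duality. The fiber is therefore the
whole space of solutions, which is $(c+1-n)$-connected by Step Two.

It follows that $\beta\circ\alpha$ is $(c+2-n)$-connected.
\end{proof}

\section{Appendix A: Cubes, Connectivity and Dimension}

Let $Z^\bullet$ be indexed by an upward closed family of subsets of
$\us$, and let $U$ be a minimal member of the family. By the universal
property of the limit $M^UZ$, giving $Z^\bullet$ is the same as giving
its restriction to the other members together with a map
$Z^U\to M^UZ$. Likewise, extending a map $Y^\bullet\to Z^\bullet$ from
the other members to $U$ is the same as lifting the resulting map
$Y^U\to M^UZ$ to $Z^U$. We have used these two facts without comment.

A cube is \emph{strongly cocartesian} if all of its two-dimensional
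faces are pushouts. Pushouts of $k$-connected maps are $k$-connected,
so the connectivity of an initial edge of such a cube is shared by all
parallel edges. We quote the higher Blakers--Massey theorem in the
following form.

\begin{thm}[{\cite[Theorem 2.3]{G}}]\label{BM}
A strongly cocartesian $m$-cube, $m\geq1$, whose initial edges are
$k_1$-, \dots, $k_m$-connected, with $k_i\geq0$, is
$\bigl(1+\sum_i(k_i-1)\bigr)$-cartesian.
\end{thm}

\begin{lem}\label{lifts}
If $K\to L$ is homotopically $d$-dimensional and $E\to B$ is
$k$-connected, then for any square
$$
\xymatrix{K\ar[r]\ar[d]&E\ar[d]\\ L\ar[r]&B}
$$
the space of lifts $L\to E$ is $(k-d-1)$-connected.
\end{lem}

\begin{proof}
For a single $m$-cell, a lift is an extension over $D^m$ of a map from
$S^{m-1}$ to a $(k-1)$-connected space. The space of these is
$(k-m-1)$-connected. The general case follows by induction over the
skeleta and passage to retracts.
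\end{proof}

The next lemma is the relative form of a result of Wall
\cite[Theorem E]{W1}, and the proof is his.

\begin{lem}\label{Wall}
Let $n\geq3$. If $H^m(B,A)=0$ for all $m>n$ and all local coefficients
on $B$, then $B$ is equivalent under $A$ to a relative CW complex of
dimension $\leq n$.
\end{lem}

\begin{proof}
Take $(B,A)$ to be a CW pair. We may assume that $B$ is connected, with
fundamental group $\pi$. The relative $(n-1)$-skeleton $K$ is connected
and has the same fundamental group. The cellular chain complex
$C=C_*(B,K;\mathbb Z\pi)$ is free, begins in degree $n$, and has no
cohomology above degree $n$ with any coefficients. Taking injective
coefficients, we see that its only homology is $H=H_n(C)$. So $C$ is a
free resolution of $H$, and $\Ext^1(H,-)=H^{n+1}(C;-)=0$. Thus $H$ is
projective.

Choose a free module $F$ with $H\oplus F$ free. Form $K'$ by wedging
onto $K$ one $(n-1)$-sphere for each basis element of $F$, and map these
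spheres to the basepoint of $B$. The only homology of $K'\to B$ is
$H_n(B,K';\mathbb Z\pi)\cong H\oplus F$, and by the Hurewicz theorem
this is $\pi_n(B,K')$. Attach $n$-cells to $K'$ along a basis. The
resulting map to $B$ is an isomorphism on $\pi_1$ and on the homology
of universal covers, hence an equivalence.
\end{proof}

\section{Appendix B: Poincar\'e Pairs}

By a \emph{class} on a CW pair $(X,\partial X)$ we mean an element
$x\in H_n(X,\partial X;\mathcal L)$, where $\mathcal L$ is a local
system of infinite cyclic groups. It is \emph{fundamental} if the cap
products with $x$ and $\partial x$,
\begin{align*}
H^*(X;\mathcal G)&\to
H_{n-*}(X,\partial X;\mathcal L\otimes\mathcal G),\\
H^*(\partial X;\mathcal G)&\to
H_{n-1-*}(\partial X;\mathcal L\otimes\mathcal G),
\end{align*}
are isomorphisms for all local systems $\mathcal G$ on $X$ and on
$\partial X$ respectively. The five lemma then gives
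$H^*(X,\partial X;\mathcal G)\cong
H_{n-*}(X;\mathcal L\otimes\mathcal G)$ as well. A pair with a
fundamental class is \emph{Poincar\'e} of dimension $n$, and a map
\emph{satisfies duality} if it is equivalent to the inclusion of such a
pair. A triad $(Q;G,F)$ is Poincar\'e of dimension $n$ if
$(Q,G\cup F)$ is Poincar\'e of dimension $n$ and both $(G,G\cap F)$ and
$(F,G\cap F)$ are Poincar\'e of dimension $n-1$.

Duality in degree zero shows that $f\mapsto f_*x$ is a bijection
$\Hom(\mathcal L,\mathcal G)\to H_n(X,\partial X;\mathcal G)$.
Consequently any two fundamental classes correspond under a unique
isomorphism of coefficient systems. We refer to this as
\emph{uniqueness}.

Let $(Q;G,F)$ be an $n$-dimensional Poincar\'e triad with corner
$\partial F=G\cap F$. Let $(E,\partial F)$ be an $(n-1)$-dimensional
Poincar\'e pair, and let $(X,\partial X)$ be a CW pair with
$\partial X=E\cup_{\partial F}F$. Put
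$$
W=X\cup_FQ,\qquad \partial W=E\cup_{\partial F}G.
$$
By excision, a class $w$ on $(W,\partial W)$ induces classes $x$ on
$(X,\partial X)$ and $y$ on $(Q,\partial Q)$. The following is Wall's
sum theorem (compare \cite[Theorem 2.1]{W2}).

\begin{lem}\label{sum}
{\rm(a)} If $(X,\partial X)$ is Poincar\'e then so is $(W,\partial W)$,
and in that case $w$ is fundamental if and only if both $x$ and $y$
are.

{\rm(b)} If $w$ and $y$ are fundamental and $F\to Q$ is $2$-connected,
then $x$ is fundamental.
\end{lem}

\begin{proof}
We use induction on $n$; Poincar\'e pairs of negative dimension are
empty. By (a) in dimension $n-1$, a class on one of
$$
\partial X=E\cup F,\qquad\partial Q=F\cup G,\qquad\partial W=E\cup G
$$
is fundamental exactly when it induces fundamental classes on the two
halves. The classes $\partial x$, $\partial y$, $\partial w$ induce the
same classes on $E$, $F$, $G$, up to sign. So if two of them are
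fundamental then so is the third.

Suppose that $y$ is fundamental. It then induces a fundamental class on
$F$. The five lemma, applied to the sequences of $(Q,F)$ and
$(Q,\partial Q,G)$, shows that
$\cap\,y\colon H^*(Q,F)\to H_{n-*}(Q,G)$ is an isomorphism. For any
local system on $W$, the sequences of $(W,X)$ and
$(W,Q\cup\partial W,\partial W)$ form a ladder
$$
\xymatrix@C=12pt{
\cdots\ar[r]&H^p(Q,F)\ar[r]\ar[d]^{\cap y}&H^p(W)\ar[r]\ar[d]^{\cap w}&
H^p(X)\ar[r]\ar[d]^{\cap x}&\cdots\\
\cdots\ar[r]&H_{n-p}(Q,G)\ar[r]&H_{n-p}(W,\partial W)\ar[r]&
H_{n-p}(X,\partial X)\ar[r]&\cdots}
$$
that commutes up to sign. With the first paragraph, the five lemma
shows that $w$ is fundamental if $x$ and $y$ are. It also proves (b),
because there $X\to W$ is $2$-connected, so that every local system on
$X$ extends to $W$.

To finish (a), choose fundamental classes $x$ and $y$. They induce
fundamental classes on $F$. By uniqueness we can glue their coefficient
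systems along $F$ so that these induced classes are opposite. The exact
sequence
$$
H_n(W,\partial W)\to H_n(X,\partial X)\oplus H_n(Q,\partial Q)\to
H_{n-1}(F,\partial F)
$$
then provides a class $w$ inducing $x$ and $y$, and we have seen that
it is fundamental. By uniqueness, every fundamental class on $W$
induces fundamental classes on $X$ and $Q$.
\end{proof}

In the notation of section \ref{interiors}, the lemma applies to the
attachment of $Q=Q_i$ along $F=\partial_1Q_i$. The role of $E$ is played
by the union of $D$ with one of $\partial_0Q_j$, $\partial_1Q_j$ for
each $j\neq i$, which is a Poincar\'e pair by (a) in dimension $n-1$.
The argument for the final statement comes from
\cite[Appendix C]{GK1}.

\begin{cor}\label{descent}
Let $X$ be a space under $A^\emptyset$, and suppose that
$\partial_1Q_1\to Q_1$ is $2$-connected. If $A_U^U\to X^U$ satisfies
$n$-dimensional duality for $U=\{1\}$ and for $U=\{2\}$, then so does
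$A^\emptyset\to X$.
\end{cor}

\begin{proof}
We have
$$
X^{\{1,2\}}=X^{\{1\}}\cup Q_2=X^{\{2\}}\cup Q_1.
$$
By Lemma \ref{sum}(a) this has a fundamental class $z$. The first
decomposition shows that $z$ induces a fundamental class $w$ on
$X^{\{1\}}=X\cup Q_1$. The second shows that $z$ induces a fundamental
class on $Q_1$, and this is also the class induced by $w$. Apply Lemma
\ref{sum}(b) to $w$.
\end{proof}

\end{document}
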